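# A direct proof of rationality for the virtual χ₋ᵧ-genera of Quot schemes on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim proved that the generating series of virtual $\chi_{-y}$-genera of Quot schemes of torsion quotients on a surface with $p_g>0$ is rational. We give a short proof, carried out on the given surface. The torus-fixed contributions are defined for any $N$ line bundles and, after normalization, depend polynomially on them. We may therefore take the line bundles to be very ample, and the contributions become one-variable residues on symmetric products of curves. The proof uses no universality theorem, test surface, blow-up formula or classification of surfaces.

## 1. Introduction

Let $X$ be a smooth connected complex projective surface with canonical class $K$. Fix $N\ge1$ and $\beta\in H^2(X,\mathbb Z)$. Let $\mathrm{Quot}_n$ parametrize sequences
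$$0\to S\to\mathcal O_X^{\oplus N}\to Q\to0,\qquad \operatorname{rk}Q=0,\quad c_1(Q)=\beta,\quad\chi(Q)=n.$$
It has a perfect obstruction theory with $T^{\rm vir}=R\mathrm{Hom}(S,Q)$ [MOP]. Its virtual $\chi_{-y}$-genus is the integral over $[\mathrm{Quot}_n]^{\rm vir}$ of the multiplicative class of $T^{\rm vir}$ defined by the power series $u\rho(u)$ [FG], where
$$\rho(u)=\frac{1-ye^{-u}}{1-e^{-u}}.$$
Put $Z(q)=\sum_n q^n\chi^{\rm vir}_{-y}(\mathrm{Quot}_n)$.

The Hilbert scheme $H_\beta$ of effective divisors of class $\beta$ has a perfect obstruction theory with tangent complex $R\Gamma(\mathcal O_D(D))$ [DKO]. Its virtual dimension is $v(\beta)=\beta(\beta-K)/2$. If $v(\beta)=0$, put $\mathrm{SW}(\beta)=\deg[H_\beta]^{\rm vir}$.

Let $t_1,\dots,t_N$ be the roots of $t^N=q$, and set
$$M_{ii}=\frac{N(-t_i)^{N-1}(1-t_i)(1-yt_i)}{(1-(1+y)t_i)^N},\qquad M_{ij}=\frac{1-(1+y)t_i+yt_it_j}{t_j-t_i}\quad(i\ne j).$$

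**Main Theorem.** *If $p_g(X)>0$, then for all $N$ and $\beta$ the series $Z(q)$ is the Laurent expansion of an element of $\mathbb Q(y)(q)$. Explicitly,*
$$Z(q)=q^{-\beta K}\sum_{\substack{\beta_1+\dots+\beta_N=\beta\\ v(\beta_i)=0}}\ \prod_{i}\mathrm{SW}(\beta_i)\prod_{i,j}M_{ij}^{(K-\beta_i)(K-\beta_j)},\tag{1}$$
*a finite sum over effective (possibly zero) classes $\beta_i$. The same conclusions hold on any surface if $\beta$ has Seiberg–Witten length $N$ (see §3).*

### Previous results

Oprea and Pandharipande [OP] conjectured rationality for virtual Euler characteristics. They proved it for $\beta=0$, and for simply connected minimal surfaces of general type with a smooth canonical curve.

The rationality statement above is Lim's theorem [L, Theorem 7]. His proof has four stages.

1. Localize, and identify the virtual classes of the fixed loci using the theory of nested Hilbert schemes [GSY, GT].
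2. Extend the Ellingsrud–Göttsche–Lehn recursion [EGL] to obtain universality, then factor the answer into unknown universal series.
3. Determine enough of these series using K3 surfaces, surfaces with smooth canonical curves, and a reduction to $\mathbb P^1$.
4. Prove a blow-up formula, and go through the Enriques–Kodaira classification using the known basic classes.

The most streamlined treatment I know is that of Arbesfeld, Johnson, Lim, Oprea and Pandharipande [AJLOP]. They compute all the universal series, for arbitrary multiplicative classes. This makes the final case division unnecessary, but they still rely on stages 1 and 2 and must then identify the series. The approaches of Stark [St] and Bojko [B] concern $\beta=0$.

### What is new

The new contribution is the proof. Formula (1) is in substance a specialization of the general formula of [AJLOP].

Stages 2–4 are replaced by one direct calculation, Proposition 3. It uses only Riemann–Roch and the classical intersection numbers on symmetric products of a curve. Stage 1 is done without nested Hilbert schemes. No result of [L], [OP] or [AJLOP] is used.

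The proof occupies §§2–5. The last two sections are supplements. In §6 we read off Theorems 2–6 of [L]. In §7 we reprove Lim's structural Theorem 1, which the Main Theorem no longer needs. Lim's separate results on reduced invariants of K3 surfaces are not considered.

Several ideas are borrowed. Localization followed by Lagrange inversion and symmetry in the roots is the strategy of [OP]. Theta classes are handled as in [MO]. Polynomial extrapolation from ample line bundles is a familiar device; see [EGL, Lemma 5.1]. For $N=1$, curves in positive linear systems are used in [JOP], after a reduction by universality to special rational surfaces.

## 2. Tools

We write $\pi$ for projection along $X$, and $\chi(E,F)=R\pi_*R\mathcal Hom(E,F)$ in $K$-theory. Pullbacks are suppressed. Besides Grothendieck–Riemann–Roch (GRR), we use the following general facts.

**(a) Virtual localization** [GP]. Let $M$ be a projective scheme with a $\mathbb C^*$-equivariant perfect obstruction theory. Then $\int_{[M]^{\rm vir}}\alpha=\sum_F\int_{[F]^{\rm vir}}\alpha/e(N_F^{\rm vir})$. The fixed part of $T^{\rm vir}|_F$ gives the obstruction theory of the fixed locus $F$, and the moving part is $N_F^{\rm vir}$.

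**(b) Siebert's formula** [Si, Theorem 4.6]. The virtual class of a projective scheme depends only on the scheme and the $K$-theory class of $T^{\rm vir}$.

**(c) Cosection localization** [KL, Theorem 1.1]. Given a homomorphism from the obstruction sheaf of $M$ to $\mathcal O_M$, the class $[M]^{\rm vir}$ is pushed forward from the locus where the homomorphism is not surjective.

**(d) Hilbert schemes of points** [F], [EGL, Proposition 2.2]. The scheme $X^{[m]}$ is smooth of dimension $2m$, with tangent class $\chi(\mathcal O,\mathcal O)-\chi(I_{\mathcal Z},I_{\mathcal Z})$. Here $\mathcal Z$ is the universal subscheme. For a line bundle $L$, the sheaf $L^{[m]}=\pi_*(L\otimes\mathcal O_{\mathcal Z})$ is locally free of rank $m$.

**(e) Symmetric products** [ACGH, Chapters VII–VIII]. Let $C$ be a smooth connected projective curve of genus $g$, with universal divisor $\mathcal Z\subset C\times C^{(m)}$. Let $x$ be the class of $\mathcal Z|_{\{p\}\times C^{(m)}}$, and let $\theta$ be the pullback of the theta class of the Jacobian. For a line bundle $L$ on $C$, and $0\le k\le m$,
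$$\operatorname{ch}R\mathrm{pr}_{2*}\big(L(-\mathcal Z)\big)=(\chi(L)-m-\theta)e^{-x},\qquad\int_{C^{(m)}}x^{m-k}\frac{\theta^k}{k!}=\binom gk.$$

Finally, an invertible power series $\phi(u)$ defines the multiplicative class
$$\phi(V)=\phi(0)^{\operatorname{rk}V}\exp\Big(\sum_{k\ge1}(\log\phi)^{(k)}(0)\operatorname{ch}_kV\Big).\tag{2}$$
In particular, for $r\in\mathbb Z$ and $u,\theta\in H^2$, a summand $(r+\theta)e^u$ of $\operatorname{ch}V$ contributes to $\phi(V)$ the factor
$$\phi(u)^r\exp\big(\theta\,\phi'(u)/\phi(u)\big).\tag{3}$$

## 3. Localization

Let $\mathcal D\subset X\times H_\beta$ be the universal divisor. The isomorphism in the next lemma is due to Fogarty [F], and the formula for the virtual class is in [L]. We prove both.

**Lemma 1.** *For $N=1$ we have $\mathrm{Quot}_n\cong X^{[m]}\times H_\beta$, where $m=n+\beta(\beta+K)/2$, with universal subsheaf $I_{\mathcal Z}(-\mathcal D)$. The virtual class is*
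$$c_m(\mathrm{Ob})\cap\big([X^{[m]}]\times[H_\beta]^{\rm vir}\big),\qquad\mathrm{Ob}=\big(\pi_*\mathcal O_{\mathcal Z}(K-\mathcal D)\big)^\vee.$$

*Proof.* Let $S\subset\mathcal O_{X\times W}$ be a family of such subsheaves. It is $W$-flat with torsion-free fibres of rank one. So it has local resolutions $0\to\mathcal O^r\to\mathcal O^{r+1}\to S\to0$ that stay exact on fibres. The maximal minors give a map $S\to\det S$ that is injective on each fibre and invertible off a subset finite over $W$. Hence $S=I_Z\otimes\det S$, with $Z$ finite and flat over $W$.

The inclusion $S\subset\mathcal O$ extends across $Z$, which has relative codimension two, to a fibrewise nonzero map $\det S\to\mathcal O$. Thus $\det S=\mathcal O(-D)$ for a relative effective divisor $D$. This construction inverts $(Z,D)\mapsto I_Z(-D)$, and Riemann–Roch gives the value of $m$.

By (d) and Serre duality,
$$\begin{aligned}T^{\rm vir}&=\chi(\mathcal O,\mathcal O(\mathcal D))-\chi(\mathcal O_{\mathcal Z},\mathcal O(\mathcal D))-\chi(I_{\mathcal Z},I_{\mathcal Z})\\&=T_{X^{[m]}}+T^{\rm vir}_{H_\beta}-\mathrm{Ob}.\end{aligned}$$
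Take the product obstruction theory on $X^{[m]}\times H_\beta$ and add the vector bundle $\mathrm{Ob}$ as a direct summand of the obstructions. The resulting theory has this same $K$-theory class and has the stated virtual class. Now apply (b). ∎

Let $\mathbb C^*$ act on $\mathcal O^{\oplus N}$ with weights $w_1,\dots,w_N$, which are distinct integer multiples of the equivariant parameter $\varepsilon$. The equivariant series $Z^\varepsilon(q)$ has coefficients in $\mathbb Q(y)[[\varepsilon]]$, and it specializes to $Z(q)$ at $\varepsilon=0$. We compute it over the field $\mathbb F=\mathbb Q(y)((\varepsilon))$.

A family of subsheaves is fixed exactly when it splits as $\bigoplus S_i$ with $S_i\subset\mathcal O$. By Lemma 1, the fixed loci are
$$X^{[\mathbf m]}\times\prod_iH_{\beta_i},\qquad X^{[\mathbf m]}=\prod_iX^{[m_i]},\qquad S_i=I_{\mathcal Z_i}(-\mathcal D_i).$$
Here $\sum\beta_i=\beta$ and $\sum n_i=n$, where $n_i=m_i-\beta_i(\beta_i+K)/2$. The restriction of $T^{\rm vir}$ is the sum of the classes
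$$T_{ij}=\chi(S_i,\mathcal O-S_j),$$
of weight $w_j-w_i$ and rank $n_j+\beta_i\beta_j$. Define invertible elements of $\mathbb F[[u]]$ by
$$\phi_{ii}(u)=u\rho(u),\qquad\phi_{ij}(u)=\rho(u+w_j-w_i)\quad(i\ne j).$$
By (a), (b) and Lemma 1, the fixed locus contributes
$$\int_{[X^{[\mathbf m]}]\times\prod[H_{\beta_i}]^{\rm vir}}\ \prod_ic_{m_i}(\mathrm{Ob}_i)\prod_{i,j}\phi_{ij}(T_{ij}).\tag{4}$$

The hypothesis $p_g>0$ enters only through the next lemma. Its proof uses the cosection of Chang and Kiem [CK].

**Lemma 2.** *If $p_g>0$ and $v(\beta)\ne0$, then $[H_\beta]^{\rm vir}=0$.*

*Proof.* A nonzero $\omega\in H^0(K)=H^2(\mathcal O_X)^\vee$ gives a cosection
$$R^1\pi_*\mathcal O_{\mathcal D}(\mathcal D)\to R^2\pi_*\mathcal O\xrightarrow{\ \omega\ }\mathcal O_{H_\beta}.$$
The sequence $H^1(\mathcal O_D(D))\to H^2(\mathcal O_X)\to H^2(\mathcal O_X(D))$ is exact. So the cosection vanishes at $D$ exactly when $\omega$ comes from $H^2(\mathcal O_X(D))^\vee=H^0(K-D)$, that is, when $D\le\operatorname{div}\omega$. There are finitely many such $D$. By (c), the virtual class is supported on a finite set, so it vanishes unless it has dimension zero. ∎

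Thus for $p_g>0$ only decompositions with all $v(\beta_i)=0$ contribute.

**Seiberg–Witten length $N$.** The same is true under Lim's more general hypothesis. Let $\mathrm{AJ}:H_\beta\to\mathrm{Pic}^\beta X$ be the Abel–Jacobi map, and let $\mathcal P$ be the Poincaré bundle normalized at a point $p\in X$. Put
$$h=c_1\big(\mathcal O(\mathcal D)|_{\{p\}\times H_\beta}\big),\qquad\mathrm{SW}^k(\beta)=\mathrm{AJ}_*\big(h^k\cap[H_\beta]^{\rm vir}\big).$$
The class $\beta$ has *Seiberg–Witten length $N$* if, in every effective decomposition $\beta=\beta_1+\dots+\beta_N$, either all $v(\beta_i)=0$, or some $\beta_i$ has $\mathrm{SW}^k(\beta_i)=0$ for all $k\ge0$. By GRR, the integrand of (4) involves $H_{\beta_i}$ only through $[\mathcal D_i]=h_i+\mathrm{AJ}^*c_1(\mathcal P_i)$. So in the second case (4) vanishes by the projection formula.

## 4. The integral over the Hilbert schemes of points

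Let $L_1,\dots,L_N$ be **arbitrary** line bundles on $X$, and put $\gamma_i=c_1(L_i)$. On $X\times X^{[\mathbf m]}$ set $S_i=I_{\mathcal Z_i}\otimes L_i\otimes K^{-1}$. The classes $T_{ij}=\chi(S_i,\mathcal O-S_j)$ make sense whether or not the $S_i$ embed in $\mathcal O$. Define
$$J(L_1,\dots,L_N)=\sum_{\mathbf m}(-q)^{\sum m_i}\int_{X^{[\mathbf m]}}\prod_ic_{m_i}\big(L_i^{[m_i]}\big)\prod_{i,j}\phi_{ij}(T_{ij}).$$
For $L_i=K(-D_i)$, its terms are the integrals of the integrand of (4) over $X^{[\mathbf m]}\times\{(D_1,\dots,D_N)\}$.

Define power series in $x$ by
$$A_i=\prod_j\phi_{ij}(x),\qquad B_i=\prod_j\phi_{ji}(-x),\qquad s_i=-\frac{x}{B_i},\qquad R_i=\frac{xs_i'}{s_i}=1-\frac{xB_i'}{B_i}.$$
The series $A_i,B_i,R_i$ are invertible, and $s_i$ has a simple zero at $x=0$. Let $\xi_i\in q\,\mathbb F[[q]]$ be the solution of $s_i(\xi_i)=q$.

**Proposition 3.** *For every surface $X$ and all line bundles $L_i$,*
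$$J=\prod_{i,j}\phi_{ij}(\xi_i-\xi_j)^{\gamma_i\gamma_j}\ \prod_iA_i(\xi_i)^{-K\gamma_i}\,B_i(\xi_i)^{-v(\gamma_i)}\,R_i(\xi_i)^{\gamma_i(\gamma_i+K)/2}.\tag{5}$$

*Proof.* **Step 1: we may assume that all $L_i$ are very ample.** Riemann–Roch gives
$$\operatorname{rk}T_{ij}=m_j+r_{ij},\qquad r_{ij}=\gamma_i\gamma_j-K\gamma_i-v(\gamma_j).$$
Hence both sides of (5) have constant term $\prod_{i,j}\phi_{ij}(0)^{r_{ij}}$. Divide both sides by it, and replace each $L_i$ by $L_i\otimes\mathcal O_X(k)$, where $\mathcal O_X(1)$ is ample.

Every $q$-coefficient on either side is now a polynomial in $k$. On the left this follows from (2) and GRR. On the right we have fixed series with constant term $1$, raised to exponents polynomial in $k$. So it suffices to prove (5) for $k\gg0$.

**Step 2: restriction to curves.** Choose smooth connected curves $C_i\in|L_i|$. The equation of $C_i$ induces a section of $L_i^{[m_i]}$ with zero scheme $C_i^{(m_i)}$, which is smooth of codimension $m_i$. Therefore
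$$J=\sum_{\mathbf m}(-q)^{\sum m_i}\int_Y\prod_{i,j}\phi_{ij}(T_{ij}),\qquad Y=\prod_iC_i^{(m_i)}.$$
On $X\times Y$ there are exact sequences
$$0\to\mathcal O\to I_{\mathcal Z_i}\otimes L_i\to F_i\to0,$$
where $F_i=L_i|_{C_i}(-\mathcal Z_i)$ is a line bundle on $C_i\times Y$. So $S_i\otimes K=\mathcal O+F_i$ in $K$-theory. Since $\chi(K)=\chi(\mathcal O_X)$, we get
$$T_{ij}=\chi(\mathcal O+F_i,\ K-\mathcal O-F_j)=\chi(F_i,\ K-\mathcal O-F_j)-\chi(\mathcal O,F_j).$$

Grade $H^*(X\times Y)$ by the Künneth degree along $X$. Modulo terms of degree at least $3$,
$$\operatorname{ch}F_i^\vee\equiv-\gamma_ie^{x_i},\qquad\operatorname{ch}(K-\mathcal O-F_j)\equiv K-\gamma_je^{-x_j}.$$
Both classes start in degree $2$, and $X$ has real dimension $4$. So only these leading terms contribute to GRR for $\chi(F_i,K-\mathcal O-F_j)$. The class $\chi(\mathcal O,F_j)$ is given by (e), with $\chi(L_j|_{C_j})=v(\gamma_j)$. Thus for all $i,j$, including $i=j$,
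$$\operatorname{ch}T_{ij}=(\gamma_i\gamma_j)\,e^{x_i-x_j}-(K\gamma_i)\,e^{x_i}+\big(m_j-v(\gamma_j)+\theta_j\big)e^{-x_j}.$$
By (3),
$$\prod_{i,j}\phi_{ij}(T_{ij})=\Psi(x_1,\dots,x_N)\prod_iB_i(x_i)^{m_i}\exp\Big(-\theta_i\frac{B_i'(x_i)}{B_i(x_i)}\Big),$$
where the power series
$$\Psi=\prod_{i,j}\phi_{ij}(x_i-x_j)^{\gamma_i\gamma_j}\prod_iA_i(x_i)^{-K\gamma_i}B_i(x_i)^{-v(\gamma_i)}$$
does not depend on $\mathbf m$.

**Step 3: a residue.** Consider one factor $C^{(m)}$ of $Y$, with $C$ of genus $g$, and drop the index $i$. For power series $f$ and $\eta$, fact (e) and the binomial theorem give
$$\int_{C^{(m)}}f(x)e^{\theta\eta(x)}=[x^m]\,f(x)\big(1+x\eta(x)\big)^g.$$
We have $s=-x/B$ and $ds/s=R\,dx/x$. Hence
$$(-1)^m\int_{C^{(m)}}fB^me^{-\theta B'/B}=\operatorname*{Res}_{x=0}\frac{fR^g}{s^m}\frac{dx}x=\operatorname*{Res}_{s=0}\frac{fR^{g-1}}{s^m}\frac{ds}s.$$
The last expression is the coefficient of $s^m$ in $fR^{g-1}$, expanded in the coordinate $s$. Multiplying by $q^m$ and summing over $m\ge0$ therefore gives $f(\xi)R(\xi)^{g-1}$.

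Applying this to each factor of $Y$ yields
$$J=\Psi(\xi_1,\dots,\xi_N)\prod_iR_i(\xi_i)^{g(C_i)-1}.$$
By adjunction, this is (5). ∎

## 5. Proof of the Main Theorem

By §3, only decompositions with all $v(\beta_i)=0$ contribute. For these, $[H_{\beta_i}]^{\rm vir}$ is a zero-cycle of degree $\mathrm{SW}(\beta_i)$, and $n=\sum m_i-\beta K$. The classes $\gamma_i=K-\beta_i$ satisfy $v(\gamma_i)=0$, that is, $K\gamma_i=\gamma_i^2$. So (4) and (5) give
$$q^{\beta K}Z^\varepsilon(q)=\sum_{\substack{\sum\beta_i=\beta\\ v(\beta_i)=0}}\ \prod_i\mathrm{SW}(\beta_i)\prod_{i,j}\widetilde M_{ij}^{\,\gamma_i\gamma_j},\tag{6}$$
where $\widetilde M_{ii}=(1-y)R_i(\xi_i)/A_i(\xi_i)$, and $\widetilde M_{ij}=\phi_{ij}(\xi_i-\xi_j)$ for $i\ne j$.

**The right side is a symmetric function of the roots of one polynomial.** Put $\lambda_j=e^{w_j}$ and
$$\tau(z)=\prod_j\frac{1-\lambda_jz}{1-y\lambda_jz},\qquad\mu(z)=(1-y)\frac{z\tau'(z)}{\tau(z)}\prod_j\frac{\lambda_jz-1}{\lambda_jz-y}.$$
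Under the substitution $z=e^{x-w_i}$, the definitions in §4 become
$$s_i=\tau(z),\qquad R_i=x\,\frac{z\tau'(z)}{\tau(z)},\qquad A_i=x\prod_j\frac{\lambda_jz-y}{\lambda_jz-1}.$$
So, with $z_i=e^{\xi_i-w_i}$,
$$\widetilde M_{ii}=\mu(z_i),\qquad\widetilde M_{ij}=\frac{z_i-yz_j}{z_i-z_j}\quad(i\neq j).\tag{7}$$
The $z_i$ have distinct constant terms and satisfy $\tau(z_i)=q$. They are therefore the $N$ roots of
$$\prod_j(1-\lambda_jz)-q\prod_j(1-y\lambda_jz).\tag{8}$$
By (7), the right side of (6) is the value at these roots of a rational function $\Phi(z_1,\dots,z_N;\lambda)$ over $\mathbb Q(y)$. This function is symmetric in the $z_i$, because the set of decompositions is stable under permutations.

**Setting $\varepsilon=0$.** At $\lambda_1=\dots=\lambda_N=1$ we have $\tau=t^N$, where $t=(1-z)/(1-yz)$. The roots of (8) become $z_i^\circ=(1-t_i)/(1-yt_i)$. Direct substitution gives
$$(1-y)z\frac{dt}{dz}=-(1-t)(1-yt),\qquad\frac{z-1}{z-y}=\frac{-t}{1-(1+y)t},\qquad\frac{z_i^\circ-yz_j^\circ}{z_i^\circ-z_j^\circ}=M_{ij}\quad(i\ne j).$$
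So at the point $(z^\circ;1)$ the functions (7) take the finite, nonzero values $M_{ii}$ and $M_{ij}$.

It remains to check that this specialization commutes with expansion in $q$. Write $\mu=a/b$, where $b=\prod_j(1-\lambda_jz)(1-y\lambda_jz)(\lambda_jz-y)$ and $a$ is a polynomial. Set
$$P=\prod_ia(z_i)b(z_i)\prod_{i\ne j}(z_i-z_j)(z_i-yz_j).$$
Then $P(z^\circ;1)\ne0$. For large $r$, both $P$ and $G=P^r\Phi$ are polynomials in $z$ and $\lambda$, symmetric in $z$.

The leading coefficient of (8) is $(-1)^N(1-y^Nq)\prod\lambda_j$. By the theorem on symmetric polynomials, the values of $P$ and $G$ at the roots of (8) lie in
$$\mathbb Q(y)\big[\lambda_1^{\pm1},\dots,\lambda_N^{\pm1},\,q,\,(1-y^Nq)^{-1}\big]\subset\mathbb Q(y)[[\varepsilon,q]].$$
We may therefore set $\varepsilon=0$ in the identity $P^rq^{\beta K}Z^\varepsilon=G$, obtaining
$$P(z^\circ;1)^r\,q^{\beta K}Z(q)=G(z^\circ;1).$$
Both $P(z^\circ;1)$ and $G(z^\circ;1)$ lie in $\mathbb Q(y)(q)$, and the first is nonzero. Hence $Z(q)$ is rational and equals $q^{-\beta K}\Phi(z^\circ;1)$. This is (1). ∎

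## 6. Lim's explicit formulas

Theorems 2–6 of [L] follow by substitution. Only the last two need further information about Seiberg–Witten invariants.

**Multiplicative structure (Theorem 2).** In (6) we have $\gamma_i^2=K^2-\beta_iK$ and $\gamma_i\gamma_j=K^2-\beta_iK-\beta_jK+\beta_i\beta_j$. So the product over $i,j$ equals $\mathsf U^{K^2}\prod_i\mathsf V_i^{\beta_iK}\prod_{i<j}\mathsf W_{ij}^{\beta_i\beta_j}$, where
$$\mathsf U=\prod_{i,j}\widetilde M_{ij},\qquad\mathsf W_{ij}=\widetilde M_{ij}\widetilde M_{ji},\qquad\mathsf V_i=\widetilde M_{ii}^{-1}\prod_{j\ne i}\mathsf W_{ij}^{-1}.$$
The constant terms of $\mathsf V_i$ and $\mathsf W_{ij}$ record the ranks of the $T_{ij}$ at $\mathbf m=0$. These constants are suppressed in the statement in [L].

**Punctual quotients (Theorem 3).** The class $\beta=0$ has Seiberg–Witten length $N$ on every surface, and $\mathrm{SW}(0)=1$. Since $\prod_{j\ne i}(t_j-t_i)=N(-t_i)^{N-1}$, formula (1) reads
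$$Z=\Bigg(\frac{(1-q)(1-y^Nq)}{(1-(1+y)^Nq)^N}\prod_{i\ne j}\big(1-(1+y)t_i+yt_it_j\big)\Bigg)^{K^2}.$$

**Elliptic surfaces (Theorem 4).** Let $X$ be relatively minimal elliptic, with $\beta$ supported on fibres. Then $K$ is a rational multiple of the fibre class. By Zariski's lemma $v(\beta_i)\le0$, with equality exactly when $\beta_i$ is such a multiple too. So (1) applies, all its exponents vanish, and $Z=\sum\prod_i\mathrm{SW}(\beta_i)$.

For $I\subset\{1,\dots,N\}$ put $\mathsf A_I=\prod_{i,j\in I}M_{ij}^{-1}$. This is the function of the same name in [L].

**General type (Theorem 5).** On a minimal surface of general type with $p_g>0$, the only basic classes are $0$ and $K$ [DKO]. So $Z=0$ unless $\beta=\ell K$ with $0\le\ell\le N$. In that case, taking $I=\{i:\beta_i=0\}$,
$$Z=q^{-\ell K^2}\,\mathrm{SW}(K)^\ell\sum_{|I|=N-\ell}\mathsf A_I^{-K^2}.$$

**Blow-ups (Theorem 6).** Let $\beta$ have Seiberg–Witten length $N$, and let $\widetilde X$ be the blow-up at a point, with exceptional curve $E$. By [DKO, Theorem 4.12], the total invariant $\sum_k\mathrm{SW}^k(\beta_i+\ell_iE)$ is that of $\beta_i$, truncated to complex dimension at most $v(\beta_i+\ell_iE)=v(\beta_i)-\ell_i(\ell_i-1)/2$.

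So $\beta+\ell E$ has length $N$, only $\ell_i\in\{0,1\}$ contribute, and for these the invariants are unchanged. With $I=\{i:\ell_i=0\}$, the exponent of $M_{ij}$ drops by one if $i,j\in I$ and is otherwise unchanged. Hence
$$Z_{\widetilde X,\,\beta+\ell E}=q^\ell\Big(\sum_{|I|=N-\ell}\mathsf A_I\Big)Z_{X,\beta}.$$

## 7. The structural theorem for arbitrary classes

For completeness we also prove [L, Theorem 1]. The method in this section is the recursion of [EGL], as in [L]. Applying GRR first removes the need for separate recursions for the tangent, tautological and mixed Ext classes.

Write $c_1(\mathcal P_i)=\beta_i+\delta_i$, with $\delta_i\in H^1(X)\otimes H^1(\mathrm{Pic}^{\beta_i}X)$.

**Proposition 4.** *For every $X$ and $\beta$, the contribution (4) equals*
$$\prod_{i,j}\phi_{ij}(0)^{n_j+\beta_i\beta_j}\ \sum_{\mathbf k\ge0}\int_{\prod_i\mathrm{SW}^{k_i}(\beta_i)}\mathsf Q_{\mathbf k,\mathbf m}.$$
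*Here $\mathsf Q_{\mathbf k,\mathbf m}$ is a power series over $\mathbb Q(y,e^{w_1},\dots,e^{w_N})$, independent of $X$ and the $\beta_i$, in the variables*
$$K^2,\quad\chi(\mathcal O_X),\quad\beta_iK,\quad\beta_i\beta_j,\quad\pi_*(K\delta_a\delta_b),\quad\pi_*(\beta_i\delta_a\delta_b),\quad\pi_*(\delta_a\delta_b\delta_c\delta_d).$$
*It is a polynomial in each cohomological degree.*

Up to universal constants, the last three types of variable are Lim's classes $[K]$, $[\beta_i]$ and $[1]$. Summing over the fixed loci gives his theorem.

*Proof.* Put $H=\prod H_{\beta_i}$. A *κ-class* on $H$ is $\pi_*$ of a monomial in the $[\mathcal D_i]$, $c_1(X)$ and $c_2(X)$. Call a class on $X^{[\mathbf m]}\times X^r\times H$ *standard* if it is a universal polynomial in the classes of diagonals and in the pullbacks of $\operatorname{ch}_k\mathcal O_{\mathcal Z_i}$, $[\mathcal D_i]$ and $c_k(X)$ through the $r$ copies of $X$.

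We claim that a standard class pushes forward to a universal polynomial in κ-classes on $H$. We use induction on $\sum m_i$, for all $r$ at once. For $\mathbf m=0$, restrict to the diagonals and use $[\Delta]^2=c_2(X)[\Delta]$.

Now suppose $m_i>0$, and let $\mathcal Z'$ be the universal subscheme for $X^{[m_i-1]}$. By [EGL, §1], the variety $\mathbb P(I_{\mathcal Z'})$ has maps
$$X^{[m_i]}\xleftarrow{\ \psi\ }\mathbb P(I_{\mathcal Z'})\xrightarrow{\ \sigma\ }X^{[m_i-1]}\times X,$$
where $\psi$ is generically finite of degree $m_i$, and
$$\psi^*\mathcal O_{\mathcal Z_i}=\mathcal O_{\mathcal Z'}+\mathcal O(1)\otimes\mathcal O_\Delta,\qquad\sigma_*\,c_1(\mathcal O(1))^k=(-1)^kc_k(\mathcal O_{\mathcal Z'}).$$
Also $\operatorname{ch}\mathcal O_\Delta=[\Delta]\operatorname{td}(X)^{-1}$. So $m_i^{-1}\sigma_*\psi^*$ takes standard classes to standard classes, lowering $m_i$ by one and raising $r$ by one. It preserves the pushforward to $H$. This proves the claim.

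Divide the integrand of (4) by $\prod\phi_{ij}(0)^{\operatorname{rk}T_{ij}}$. A product of $r$ pushforwards along $X$ is a single pushforward along $X^r$. So, by (2) and GRR, each homogeneous part of the result is a finite sum of pushforwards of standard classes. By the claim, its pushforward to $H$ is a universal polynomial in κ-classes.

Finally substitute $[\mathcal D_i]=\beta_i+\delta_i+h_i$ and $\int_X c_2(X)=12\chi(\mathcal O_X)-K^2$. Each κ-class becomes a polynomial in the $h_i$ and the listed variables. Define $\mathsf Q_{\mathbf k,\mathbf m}$ to be the coefficient of $\prod h_i^{k_i}$, and push forward along the Abel–Jacobi maps. ∎
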